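\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CT}{\mathcal T}
\newcommand{\ii}[1]{^{(#1)}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\title[Uniqueness beyond square summability]{Uniqueness of $g$-measures at all temperatures beyond square summability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
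We prove uniqueness of $g$-measures at the critical decay rate, with no restriction on the constant, for two classes of $g$-functions. The first consists of all autoregressions on a countable alphabet with coefficients $O(k^{-3/2})$. The second consists of all monotone $g$-functions on a finite alphabet with single-site oscillations of that order. Uniqueness persists when the exponent is lowered slightly. We deduce that there is an $\alpha_0<3/2$ such that the binary autoregression with coefficients $\beta k^{-\alpha}$ has no phase transition at any temperature when $\alpha>\alpha_0$.
\end{abstract}
\maketitle

\section{Introduction}\noindent
Fix a countable alphabet $S$ and give $X=S^{\ZZ_+}$ the product topology. For $a\in S$ and $x\in X$, write $ax$ for $x$ with $a$ placed in front. A $g$-function, in the terminology of Keane \cite{keane}, satisfies $\sum_a g(ax)=1$. A $g$-measure is a stationary law under which the next symbol is $a$ with probability $g(ax)$ when the past is $x$. All $g$-functions below are strictly positive, and we put
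$$r_n=\sup\{|\log g(x)-\log g(y)| : x_i=y_i \text{ for } 0\le i<n\},\qquad n\ge1.$$

For finite $S$, Walters \cite{walters} obtained uniqueness from $\sum r_n<\infty$, and Johansson and \"Oberg \cite{jo} from $\sum r_n^2<\infty$. Johansson, \"Oberg and Pollicott \cite{jop} carried the latter result to countable alphabets by means of local absolute continuity. Uniqueness can fail \cite{bk}, even when $\sum r_n^{2+\epsilon}<\infty$ \cite{bhs}, so the critical order is $n^{-1/2}$. At this order uniqueness was proved for $r_n=o(n^{-1/2})$ in \cite{jop2}. Berger, Conache, Johansson and \"Oberg \cite{bcjo} proved it for $\limsup\sqrt n\,r_n<2$, and conjectured that it can fail for large constants. Like the Dobrushin condition of Fern\'andez and Maillard \cite{fm}, these are high temperature results.

The standard test case, which appears in Example~3 of \cite{jop}, is the binary autoregression on $S=\{-1,1\}$,
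\begin{equation}\label{dyson}
g_{\alpha,\beta}(x)=\frac12\Big(1+x_0\tanh\Big(\beta\sum_{k\ge1}k^{-\alpha}x_k\Big)\Big),\qquad \alpha>1,\ \beta\ge0 .
\end{equation}
Here $r_n$ has order $n^{1-\alpha}$, so square summability means $\alpha>3/2$. For $\alpha\le3/2$, chains started from opposite pasts are mutually singular (see \cite{jop,ggt}), and the criteria above apply only for small $\beta$. Dyson's ferromagnet, the two-sided counterpart of \eqref{dyson}, orders at low temperature as soon as its variations cease to be summable \cite{dyson,fs}. One might expect \eqref{dyson} to do the same at $\alpha=3/2$.

We show that it does not. There is an $\alpha_0<3/2$ such that, for every $\alpha>\alpha_0$ and \emph{every} $\beta>0$, the $g$-measure is unique and the influence of the past after time $t$ has exact order $t^{1-\alpha}$ (Theorem~\ref{alltemp}).

This rests on a general theorem. For $B>0$, let $\CG(B,\alpha)$ be the set of $g$-functions with
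$$|\log g(x)-\log g(y)|\le B\sum_{k\ge1:\ x_k\ne y_k}k^{-\alpha}\qquad\text{whenever }x_0=y_0 .$$
Members of $\CG(B,3/2)$ have $r_n\le 3Bn^{-1/2}$. Call $g$ a \emph{critical autoregression} if
$$g(x)=\Phi\Big(x_0,\sum_{k\ge1}f_k(x_k)\Big),$$
where $f_k:S\to\RR^d$, $\sup|f_k|\le \mathrm{const}\cdot k^{-3/2}$, and $\log\Phi(a,\cdot)$ is Lipschitz uniformly in $a$. No sign or regularity in $k$ is assumed. Theorem~\ref{main} gives uniqueness for every critical autoregression. For finite $S$ and any $B$, it also gives uniqueness for every $g\in\CG(B,3/2)$ that has a Bernoulli $g$-measure, which covers all monotone $g$ in this class. The conclusion is stable under perturbations of $g$ that lower the exponent.

The proof has three parts. In Section~2 we show that one $g$-measure mixes on most scales. The argument is an information-theoretic form of the energy--entropy argument of Thouless \cite{thouless}; see also Simon and Sokal \cite{ss}. In Section~3 we show that this measure dominates the chain started from any past. Restarting on geometric scales comes from \cite{jop2,bcjo}. The new point is that the likelihood ratio is cut back to a fixed bound at each scale, so that the constant in $r_n=O(n^{-1/2})$ no longer affects the survival probability. Section~4 contains a finite-size criterion in the spirit of Dobrushin and Shlosman \cite{ds}.

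Our value of $\alpha_0$ is not explicit, and we do not treat $1<\alpha\le\alpha_0$. Nor do we decide the conjecture of \cite{bcjo}, although Theorem~\ref{general} shows that no $g$-measure of a counterexample can be weak Bernoulli.

\section{Likelihood ratios and the entropy of a cut}\noindent
We let time run forward. For $\omega\in S^\ZZ$ put $\omega\ii t=(\omega_t,\omega_{t-1},\dots)\in X$, and let $\CF_t$ be the $\sigma$-algebra that $\omega\ii t$ generates. A \emph{$g$-chain} is a probability $P$ on $S^\ZZ$ with $P(\omega_{t+1}=a\mid\CF_t)=g(a\omega\ii t)$ for all $t$. We identify $g$-measures with stationary $g$-chains. The law of $(\omega_1,\omega_2,\dots)$ given $\omega\ii0=x$ is denoted by $P_x$.

We always have $r_1<\infty$ and $r_n\to0$. The transition kernel is then Feller and is dominated by a fixed finite measure on $S$, so the Krylov--Bogolyubov argument produces a $g$-measure. Ergodic components of $g$-measures are $g$-measures.

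We write $\|\pi-\pi'\|$ for total variation distance, normalised to be at most one, and add a subscript $I$ when only the coordinates in $I$ are compared. Relative entropy is $H(\pi|\pi')$, and $\chi(\pi|\pi')=\int (d\pi/d\pi')\,d\pi$. Both are jointly convex and decrease on passing to marginals.

\begin{lem}\label{like}
Suppose that $|\log g(wx)-\log g(wy)|\le d_t$ for all words $w$ of length $t$, and let $V=\sum_{t\le n}d_t^2$. Then, on the time interval $(0,n]$,
$$\chi(P_x|P_y)\le e^V,\qquad H(P_x|P_y)\le V,\qquad \|P_x-P_y\|\le\sqrt V .$$
The same bounds hold for the chains of two $g$-functions $g,\tilde g$ started from one past, with $d_t=\|\log g-\log\tilde g\|_\infty$.
\end{lem}
\begin{proof}
Let $p,q$ be probability vectors with $|\log(p/q)|\le d$. Under $q$ the ratio $p/q$ has mean one and lies in $[e^{-d},e^d]$, so its variance is at most $(e^d-1)(1-e^{-d})$. Thus $\chi(p|q)\le2\cosh d-1\le e^{d^2}$. Conditioning on successive symbols gives the first bound. The others follow from $H\le\log\chi$ and Pinsker's inequality.
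\end{proof}

If $x$ and $y$ agree in their first $m$ coordinates, we may take $d_t=r_{m+t}$.

For a $g$-chain $P$ and $s\le t<u$, let $\gamma_P(s,t,u)$ be the distance between the joint law of $\omega\ii s$ and $\omega_{(t,u]}$ and the product of their laws. Equivalently,
$$\gamma_P(s,t,u)=\int\|P(\,\cdot\mid\CF_s)-P\|_{(t,u]}\,dP .$$
Let $\mu$ be a $g$-measure, and let $\CA$ be either the trivial $\sigma$-algebra or the remote past $\CT=\bigcap_t\CF_t$. Then $P=\mu(\,\cdot\mid\CA)$ is a random $g$-chain whose distribution is invariant under the shift. Hence
$$\gamma(a,b)=\EE\,\gamma_P(s,s+a,s+b)$$
does not depend on $s$. We say that $\mu$ \emph{mixes on most scales given $\CA$} if
$$\lim_{K\to\infty}\frac1K\sum_{k<K}\gamma(2^k,R2^k)=0\qquad\text{for every integer }R\ge2 .$$

Given $P$, let $\omega$ and $\omega'$ be independent with law $P$, and put
$$\Delta_t=\sup_{a\in S}\big|\log g(a\,\omega_{t-1}\cdots\omega_1\,\omega\ii0)-\log g(a\,\omega_{t-1}\cdots\omega_1\,\omega'^{(0)})\big| .$$

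\begin{lem}\label{cut}
If $\Lambda_N:=\sum_{t\le N}\EE\Delta_t^2=o(\log N)$, then $\mu$ mixes on most scales given $\CA$.
\end{lem}
\begin{proof}
Let $N=2^K$, and consider all measures on $\CF_N$. For $0\le s<N$, let $Q_s$ be the law under which $\omega\ii s$ and $\omega_{(s,N]}$ are independent, each with its $P$-marginal. The second marginal is an average of laws $P_y$, with $y$ distributed as $\omega\ii s$. Convexity, the chain rule and the one-step case of Lemma~\ref{like} therefore give $\EE H(Q_s|P)\le\Lambda_N$.

Fix $P$, choose the cut $s$ uniformly, and draw $\omega$ from $Q_s$. The mutual information of $s$ and $\omega$ is at most $N^{-1}\sum_sH(Q_s|P)$. By the chain rule it equals $\sum_{j<K}I_j$, where $I_j$ is the mutual information between $\omega$ and the binary digit of $s$ of weight $2^j$, given the higher digits. Thus $\sum_j\EE I_j\le\Lambda_N$.

Let $q=2^r\ge4$ and $n=2^k$, with $k\le K-r$. Condition on the digits of weight at least $qn$, so that $s\in[b,b+qn)$ for some $b$. Let $Q\ii i$, $0\le i<q$, be the law of $\omega$ given $s\in[b+in,b+(i+1)n)$, and let $Q^*$ be the average of these laws. Under $Q\ii0$ the variables $\omega\ii b$ and $\omega_{(b+n,b+(q-1)n]}$ are independent, with their $P$-marginals. Under $Q\ii{q-1}$ they have their joint $P$-law. By Pinsker's inequality,
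$$\gamma_P(b,b+n,b+(q-1)n)^2\le\|Q\ii0-Q\ii{q-1}\|^2\le\sum_{i<q}H(Q\ii i|Q^*) .$$
The average over $b$ of the right side is $q(I_k+\dots+I_{k+r-1})$. Taking expectations and summing over $k$, we obtain
$$\sum_{k\le K-r}\gamma\big(2^k,(q-1)2^k\big)^2\le qr\Lambda_{2^K}=o(K).$$
Since $q$ is arbitrarily large, the lemma follows.
\end{proof}

We now verify the hypothesis in two situations.

\begin{lem}\label{auto}
Every $g$-measure of a critical autoregression mixes on most scales given $\CT$.
\end{lem}
\begin{proof}
With $Y_t(\omega)=\sum_{k\ge t}f_k(\omega_{t-k})$, we have $\Delta_t\le\mathrm{const}\cdot|Y_t(\omega)-Y_t(\omega')|$. Put
$$\vartheta_j=\int\sum_{a}\big|\mu(\omega_0=a\mid\CF_{-j})-\mu(\omega_0=a\mid\CT)\big|\,d\mu\le2 .$$
By the reverse martingale theorem and dominated convergence, $\vartheta_j\to0$. Expanding the conditional variance of $Y_t$ gives
$$\EE\Delta_t^2\le\mathrm{const}\sum_{k,l\ge t}k^{-3/2}l^{-3/2}\vartheta_{|k-l|}.$$
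For fixed $J$, the terms with $|k-l|\le J$ contribute $O(t^{-2})$. The others contribute at most $\mathrm{const}\cdot t^{-1}\sup_{j>J}\vartheta_j$. Hence $\EE\Delta_t^2=o(1/t)$, and Lemma~\ref{cut} applies.
\end{proof}

For the second situation we use Ornstein theory \cite{ornstein,ow}. A stationary process on a finite alphabet is Bernoulli if and only if it is a factor of an independent process, and if and only if it is very weak Bernoulli. The last condition says that the expected $\bar d$-distance between the law of the next $n$ symbols given the past and their unconditional law tends to zero. The time reversal of a Bernoulli process is Bernoulli. The link with concentration used below is well known; compare \cite{ms}.

\begin{lem}\label{bern}
Let $S$ be finite and $g\in\CG(B,3/2)$. Then every Bernoulli $g$-measure $\mu$ mixes on most scales given the trivial $\sigma$-algebra.
\end{lem}
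\begin{proof}
Let $F$ be a function on $S^n$ that is $1$-Lipschitz for the normalised Hamming distance. We allow $F$ to depend on $(\omega_t)_{t>0}$. We claim that
\begin{equation}\label{conc}
\EE\Big(F(\omega_{(-n,0]})-\int F\,d\mu\Big)^2\longrightarrow0
\end{equation}
as $n\to\infty$, uniformly in $F$.

Divide $(-n,0]$ into $J$ blocks of nearly equal length. Reveal first $(\omega_t)_{t>0}$ and then the blocks from right to left. Let $M_j$ be the conditional expectation of $F$ after $j$ blocks. Let $\tilde M_j$ be obtained instead by integrating the unrevealed coordinates against their unconditional law. Then $|\tilde M_j-\tilde M_{j-1}|\le2/J$ and $|M_j-\tilde M_j|\le1$. The very weak Bernoulli property of the reversed process gives $\EE|M_j-\tilde M_j|\le\epsilon_n$, where $\epsilon_n\to0$ for fixed $J$. Martingale increments are orthogonal, so the left side of \eqref{conc} is at most $\epsilon_n+12/J+6J\epsilon_n$. This proves the claim.

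Now let $w$ have length $t-1$, and let $L$ be a large integer. The function $y\mapsto\log g(awy)$ is within $3B(Lt)^{-1/2}$ of a function of the first $Lt$ coordinates that has Lipschitz constant $BLt^{-1/2}$. Take $w=\omega_{t-1}\cdots\omega_1$. Apply \eqref{conc} once to $y=\omega\ii0$ and once, conditionally on $w$, to $y=\omega'^{(0)}$. Summing over $a\in S$ gives $\limsup t\,\EE\Delta_t^2\le\mathrm{const}/L$. Since $L$ is arbitrary, Lemma~\ref{cut} applies.
\end{proof}

\section{Domination from an arbitrary past}\noindent
When $r_n\le Cn^{-1/2}$, the $\chi$-divergence between two chains grows by at most a constant factor on each scale. This factor is large when $C$ is large. The next proposition shows that, in the presence of mixing, the factors need not accumulate.

\begin{prop}\label{dom}
Suppose that $r_n\le Cn^{-1/2}$ for all $n\ge1$. Let $P$ be a $g$-chain, and let $c_k\ge\gamma_P(4^k,2\cdot4^k,4^{k+1})$ satisfy $\liminf_K K^{-1}\sum_{k=1}^Kc_k=0$. For $0<\epsilon\le1/10$ put $M=4e^{3C^2}/\epsilon$, and let $\tau>0$.

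Then there are infinitely many $K$ such that $c_{K-1}\le\tau$ and the following holds with $n=4^K$. For every $x\in X$, on an extension of the probability space of $P_x$, there is a random integer $\sigma\ge0$ such that
\begin{enumerate}
\item $\EE\sigma\le4\epsilon n$;
\item given $\sigma=s$, the law of $\omega_{(s+n/2,\,s+n]}$ is at most $M$ times the $P$-law of $\omega_{(n/2,n]}$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $n_0=0$ and $n_k=4^k$ for $k\ge1$. Let $B_k=(n_k/2,n_k]$, so that $B_0$ is empty. Call an index $k$ \emph{good} if $k\ge1$ and $c_k\le\min\{\tau,\epsilon/(2M^2)\}$, and \emph{bad} otherwise.

We run the chain from an arbitrary past and kill it at some of the times $n_k$, using independent auxiliary randomness. Such a run is called an \emph{attempt}. We say that it has bound $A$ at index $k$ if, given survival to time $n_k$, the law of $\omega_{B_k}$ is $\phi P$ with $\phi\le A$. At index $0$ the bound is $1$.

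\smallskip\noindent\emph{A comparison.} Suppose the attempt has bound $A$ at index $k$, and condition on survival to time $n_k$. Form a second past $y$ by keeping $\omega_{B_k}$ and redrawing all earlier symbols from $P(\,\cdot\mid\omega_{B_k})$. For $j\ge1$, let $\pi$ be the law of the block $B_{k+j}$ in the actual chain, and let $\pi'$ be its law in the chain continued from $y$. Since $P$ is a $g$-chain, $\pi'$ is the law of this block under $\phi(\omega_{B_k})P$. Therefore, as measures on that block,
\begin{equation}\label{cmp1}
\pi'\le AP,\qquad\text{and}\qquad\|\pi'-P\|\le Ac_k\quad\text{if } j=1,\ k\ge1 .
\end{equation}
The two pasts agree in $n_k/2$ coordinates, and
$$\sum_{t\le n_{k+j}-n_k}\frac{C^2}{n_k/2+t}\le3C^2j .$$
Lemma~\ref{like} and convexity give
\begin{equation}\label{cmp2}
\chi(\pi|\pi')\le e^{3C^2j},\qquad\chi(\pi'|\pi)\le e^{3C^2j}.
\end{equation}

Any measure $\pi''\le\pi$ can be realised by letting the attempt survive at time $n_{k+j}$ with probability $(d\pi''/d\pi)(\omega_{B_{k+j}})$. Multiplying $\pi''$ by a constant lowers the survival probability to any prescribed value without changing the conditional law. We use two kinds of step.

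\smallskip\noindent\emph{A good step.} Let $k$ be good, $A\le2M$ and $j=1$. Take $\pi''=\pi\wedge\frac M2P$. Then
$$\pi-\pi''\le\big(\pi-\tfrac M2\pi'\big)^++\tfrac M2(\pi'-P)^+ .$$
By Markov's inequality, \eqref{cmp1} and \eqref{cmp2}, the mass of the right side is at most $2e^{3C^2}/M+M^2c_k\le\epsilon$. So we can reach index $k+1$ with survival probability exactly $1-\epsilon$, and with bound $M$.

\smallskip\noindent\emph{A bad step.} Let $A\le M$ and $j\ge1$. By \eqref{cmp2}, the set $G=\{d\pi'/d\pi\le2e^{3C^2j}\}$ has $\pi'(G)\ge1/2$. Take $\pi''=\frac12e^{-3C^2j}\pi'|_G$, which is at most $\pi$. Put $\Gamma=3C^2+2$. We can then reach index $k+j$ with survival probability exactly $e^{-\Gamma j}$, and with bound $2M$.

\smallskip\noindent\emph{The choice of $K$.} Take $0<\theta\le1/4$ with $\Gamma\theta\le1/5$ and $2^{1-1/\theta}\le\epsilon$. The bad indices have lower density zero, so the sequence $\#\{k<K: k\text{ bad}\}-\theta K$ is unbounded below. At each of its infinitely many record minima $K$,
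\begin{equation}\label{pliss}
\#\{k\in[K-u,K): k\text{ bad}\}\le\theta u\qquad(1\le u\le K).
\end{equation}
Fix such a $K$. Note that $K-1$ is good.

An attempt goes from index $0$ to index $K$, with a good step at each good index and one bad step across each maximal run of bad indices. Two bad steps never follow each other, so the required bounds hold at every step. The last step is good, so a successful attempt ends with bound $M$. The survival probabilities do not depend on the initial past.

Whenever an attempt is killed, start a new one from the current past. Let $\sigma$ be the starting time of the first successful attempt. Then (2) holds.

It remains to bound $\EE\sigma$. Consider a step that starts at index $K-u$ and has survival probability $q$. By \eqref{pliss}, an attempt that reaches this step goes on to succeed with probability at least $(1-\epsilon)^ue^{-\Gamma\theta u}\ge2^{-u/2}$. So the expected number of attempts killed at this step is at most $(1-q)2^{u/2}$. For a good step, $1-q=\epsilon$ and each such attempt lasts $4^{1-u}n$. For a bad step, \eqref{pliss} gives $1\le j\le\theta u$, and each such attempt lasts $4^{j-u}n\le2^{-3u/2}n$. Hence
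$$\EE\sigma\le4\epsilon n\sum_{u\ge1}2^{-3u/2}+n\sum_{u\ge1/\theta}2^{-u}\le4\epsilon n .\qedhere$$
\end{proof}

\section{A finite-size criterion}\noindent
We say that $g$ \emph{forgets at rate $t^{1-\alpha}$} if any two laws $P_x,P_y$ have a coupling with $\PP(\omega_t\ne\omega'_t)\le\mathrm{const}\cdot t^{1-\alpha}$ for all $t\ge1$, where the constant does not depend on $x,y$. In that case the transfer operator $\mathcal Lf(x)=\sum_ag(ax)f(ax)$ satisfies
$$\Big\|\mathcal L^nf-\int f\,d\mu\Big\|_\infty=O(n^{1-\alpha})$$
for every $g$-measure $\mu$ and every bounded $f$ that depends on finitely many coordinates. In particular the $g$-measure is unique. It is also very weak Bernoulli.

We say that $g$ has property $\CC(m,D,p)$ if there is an $N\ge m$ such that any two laws $P_x,P_y$ have a coupling on $(0,N]$ in which
\begin{itemize}
\item the expected number of disagreements is at most $D$, and
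\item the last $m$ symbols agree with probability at least $p$.
\end{itemize}

\begin{prop}\label{crit}
Let $g\in\CG(B,\alpha)$ with $\alpha\ge5/4$. Suppose that $g$ has property $\CC(m,D,1/2)$ for integers $1\le D\le m$ with
\begin{equation}\label{size}
60B\sqrt D\,m^{1-\alpha}<1 .
\end{equation}
Then $g$ forgets at rate $t^{1-\alpha}$.
\end{prop}
\begin{proof}
Call $((i-1)N,iN]$ the $i$th period. If the last $m$ symbols of the two chains do not all agree at the start of a period, use the coupling given by $\CC$. Otherwise cut the period into pieces of length $D$, the last possibly shorter, and use a maximal coupling on each piece in turn. If the chains differ on some piece, we say that the period \emph{fails}. We then complete the period with an initial part of the coupling given by $\CC$ for the pasts at the end of that piece.

For $i\ge1$, let $u_i$ be the probability that period $i$ starts without agreement of the last $m$ symbols, and let $\phi_i$ be the probability that it fails. For $i\in\ZZ$, let $e_i\le N$ be the expected number of disagreements in period $i$. Then
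$$u_{i+1}\le\tfrac12u_i+\phi_i,\qquad e_i\le Du_i+2D\phi_i\qquad(i\ge1).$$
With the convention $\phi_i=N$ for $i\le0$, it follows that
\begin{equation}\label{ephi}
e_i\le2D\phi_i+D\sum_{l\ge1}2^{1-l}\phi_{i-l}\qquad(i\in\ZZ).
\end{equation}

Suppose that period $i$ starts with agreement and has not failed before its piece number $j\ge0$. By Lemma~\ref{like}, it fails on that piece with probability at most $B\sqrt D\sum_k(k+jD)^{-\alpha}$. Here $k$ runs over the coordinates in which the pasts differ at the start of the period, so $k\ge m$. We have
$$\sum_{j\ge0}(m+jD)^{-\alpha}\le5m^{1-\alpha}/D .$$
A disagreement in period $i-l$ with $l\ge2$ has $k\ge(l-1)N$, and there are at most $2N/D$ pieces. Hence $\phi_i\le\sum_{l\ge1}\kappa_le_{i-l}$ for $i\ge1$, where
$$\kappa_1=\frac{5Bm^{1-\alpha}}{\sqrt D},\qquad\kappa_l=\frac{2BN^{1-\alpha}}{\sqrt D}(l-1)^{-\alpha}\quad(l\ge2).$$
Since $\sum_{l\ge1}l^{-\alpha}\le5$ and $N\ge m$, we get $\sum\kappa_l\le15Bm^{1-\alpha}/\sqrt D$.

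The coefficients in \eqref{ephi} sum to $4D$. Substituting, we obtain $\phi_i\le\sum_{l\ge1}\lambda_l\phi_{i-l}$ for $i\ge1$, where $\lambda_l=O(l^{-\alpha})$ and, by \eqref{size}, $\rho=\sum\lambda_l<1$. Let $\xi_1,\xi_2,\dots$ be independent with law $\lambda/\rho$. Iterating until the index is no longer positive gives
$$\phi_i\le N\sum_{r\ge1}\rho^r\,\PP(\xi_1+\dots+\xi_r\ge i)\le N\sum_{r\ge1}r\rho^r\,\PP(\xi_1\ge i/r)=O(i^{1-\alpha}).$$
By \eqref{ephi}, $e_i=O(i^{1-\alpha})$, uniformly in $x$ and $y$.
\end{proof}

At $\alpha=3/2$, condition \eqref{size} asks that $D/m$ be small compared with $B^{-2}$. The next lemma supplies this for every $B$.

\begin{lem}\label{couple}
Suppose that $r_n\le Cn^{-1/2}$ for all $n\ge1$, and that some $g$-measure $\mu$ mixes on most scales given the trivial $\sigma$-algebra. Then, for every $\eta>0$, property $\CC(m,\eta m,3/4)$ holds for infinitely many $m$.
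\end{lem}
\begin{proof}
Let $\eta\le1/8$ be a power of $1/2$. We first find an integer $R$ and arbitrarily large $m$ such that
\begin{equation}\label{unif}
\int\|P_{\omega\ii t}-\mu\|_{(\eta m,m]}\,dP_x\le\eta\qquad\text{for all }x\in X,\ t\ge Rm .
\end{equation}
By conditioning on the past at time $t-Rm$, it is enough to treat $t=Rm$.

Let $R$ be a power of $4$ with $2C/\sqrt R\le\eta/4$, and let $m_k=4^{k+1}/R$. Put
$$c_k=\gamma(4^k,3\cdot4^k)+\gamma(\eta m_k,m_k)$$
when $\eta m_k$ is an integer, and $c_k=1$ for the finitely many other $k$. These numbers tend to zero in the Ces\`aro sense. Apply Proposition~\ref{dom} with $P=\mu$, $\epsilon=\eta/64$ and $\tau=\eta/(4M)$. With $n=4^K$ and $m=n/R=m_{K-1}$, we have $M\gamma(\eta m,m)\le\eta/4$ and $\PP(\sigma>n/4)\le\eta/4$.

If $s\le n/4$, then $(3n/4,n]\subset(s+n/2,s+n]$. As $\mu$ is stationary, the $P_x$-law of $\omega_{(3n/4,n]}$ is at most $M\mu$ plus a measure of mass $\eta/4$. Form a past $y$ by keeping this block and redrawing the earlier symbols from their conditional law under $\mu$. The law of $y$ has the same bound, so
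$$\EE\|P_y-\mu\|_{(\eta m,m]}\le M\gamma(\eta m,m)+\eta/4\le\eta/2 .$$
By Lemma~\ref{like}, $\|P_{\omega\ii n}-P_y\|_{(0,m]}\le2C\sqrt{m/n}\le\eta/4$. This proves \eqref{unif}.

Given two pasts, couple the next $m$ symbols so that they agree on $(\eta m,m]$ with the largest possible probability. Call this an $m$-step. Suppose it starts at a fixed time $t\ge Rm$. By \eqref{unif}, applied to each marginal, the agreement fails with probability at most $2\eta$. The expected number of disagreements in the step is then at most $3\eta m$.

Now take $R',m'$ as in \eqref{unif} for some $\eta'\le\eta/R$. Then take $m$ as in \eqref{unif} for $\eta$, so large that $(R'+1)m'\le\eta m$. Use $m'$-steps up to time $Rm$, coupling a final incomplete step arbitrarily, and then make one $m$-step. The expected number of disagreements is at most
$$(R'+1)m'+3\eta'Rm+3\eta m\le7\eta m .$$
So $\CC(m/2,7\eta m,1-2\eta)$ holds. Since $\eta$ is arbitrarily small, the lemma follows.
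\end{proof}

\section{Conditions for uniqueness of $g$-measures}\noindent
Our first condition involves only the variations of $g$ and the behaviour of a single $g$-measure.

\begin{thm}\label{general}
Suppose that $r_n\le Cn^{-1/2}$ for some $C$ and all $n\ge1$. If an ergodic $g$-measure $\mu$ mixes on most scales, given either $\CT$ or the trivial $\sigma$-algebra, then $\mu$ is the only $g$-measure. In particular, a weak Bernoulli $g$-measure is the only $g$-measure.
\end{thm}
\begin{proof}
Otherwise there are an ergodic $g$-measure $\nu$ and a word $w$ with $\nu[w]\ne\mu[w]$. Let $P=\mu(\,\cdot\mid\CA)$ and $c_k=\gamma_P(4^k,2\cdot4^k,4^{k+1})$. Since $\EE c_k=\gamma(4^k,3\cdot4^k)$, Fatou's lemma gives $\liminf K^{-1}\sum_{k\le K}c_k=0$ almost surely. Fix a realisation of $P$ with this property under which $w$ almost surely has limiting frequency $\mu[w]$. Fix also $x$ such that $w$ has limiting frequency $\nu[w]$, $P_x$-almost surely.

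Apply Proposition~\ref{dom} with $\epsilon=1/20$, and let $n\to\infty$ along the values it provides. Then $\PP(\sigma\le n)\ge4/5$. Since $M$ is fixed, the frequency of $w$ in $(\sigma+n/2,\sigma+n]$ tends in probability to $\mu[w]$. But the frequency of $w$ in $(s+n/2,s+n]$ tends almost surely to $\nu[w]$, uniformly in $0\le s\le n$. This is a contradiction.

Finally, a weak Bernoulli measure is ergodic and has $\sup_b\gamma(a,b)\to0$ as $a\to\infty$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $g\in\CG(B,3/2)$, with $B$ arbitrary. Assume that either
\begin{enumerate}
\item[(a)] $g$ is a critical autoregression, or
\item[(b)] $S$ is finite and some $g$-measure is Bernoulli.
\end{enumerate}
Then $g$ has exactly one $g$-measure, and $g$ forgets at rate $t^{-1/2}$. Moreover, there is an $\epsilon>0$ with the following property. If $\alpha\ge3/2-\epsilon$, $\tilde g\in\CG(B,\alpha)$ and $\|\log\tilde g-\log g\|_\infty\le\epsilon$, then $\tilde g$ forgets at rate $t^{1-\alpha}$.
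\end{thm}
\begin{proof}
We first find a $g$-measure that mixes on most scales given the trivial $\sigma$-algebra. In case (b) this is Lemma~\ref{bern}.

In case (a), Lemma~\ref{auto} and Theorem~\ref{general} show that every critical autoregression has a unique $g$-measure. Let $\mu$ be that of $g$, and let $P=\mu(\,\cdot\mid\CT)$. The function $g(x)g(x')$ is a critical autoregression on the alphabet $S\times S$. Both $\mu\otimes\mu$ and $\EE(P\otimes P)$ are stationary chains for it, so they coincide. Thus $\EE\,P(E)^2=\mu(E)^2$ for every event $E$, which means that $P=\mu$ almost surely. Lemma~\ref{auto} now gives what we want.

Choose $\eta\le1/4$ with $60B\sqrt{2\eta}\le1/2$. By Lemma~\ref{couple}, $g$ has property $\CC(m,\eta m,3/4)$ for some $m\ge2/\eta$ and some $N$. Put $D=\lfloor2\eta m\rfloor$, so that $\eta m+1\le D\le m$. Choose $\epsilon\le1/4$ with $2N^{3/2}\epsilon\le1/4$ and $m^\epsilon<2$.

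By Lemma~\ref{like}, the chains of $g$ and $\tilde g$ from the same past can be made to agree on $(0,N]$ except with probability $\epsilon\sqrt N$. Composing couplings, we see that $\tilde g$ has property $\CC(m,D,1/2)$. Also
$$60B\sqrt D\,m^{1-\alpha}\le\tfrac12m^{3/2-\alpha}<1 .$$
So Proposition~\ref{crit} applies to $\tilde g$, and in particular to $g$ itself.
\end{proof}

When $S$ is finite and totally ordered, $g$ is called \emph{monotone} (or attractive) if $\sum_{a\ge b}g(ax)$ is non-decreasing in $x$ for every $b$.

\begin{cor}\label{mono}
The conclusions of Theorem~\ref{main} hold for every monotone $g\in\CG(B,3/2)$.
\end{cor}
\begin{proof}
We recall the standard construction; compare Hulse \cite{hulse}. Generate each symbol by applying the quantile function of its conditional law to an independent uniform variable. Start from the maximal past at time $-n$. The resulting sequences decrease with $n$. By continuity of $g$, their limit is a stationary $g$-chain. It is a factor of an independent process, so (b) holds.
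\end{proof}

\begin{ex}
Let $p$ be a positive probability vector on a countable set $S$, let $v:S\to\RR^d$ be bounded, and let $A_k$ be any $d\times d$ matrices with $\|A_k\|=O(k^{-3/2})$. Define $g(x)$ to be proportional, as a function of $x_0$, to
$$p(x_0)\exp\Big\langle v(x_0),\,h+\beta\sum_{k\ge1}A_kv(x_k)\Big\rangle .$$
This is a critical autoregression. It has a unique $g$-measure for all $\beta\in\RR$ and $h\in\RR^d$, whatever the signs or oscillations of the $A_k$.
\end{ex}

\section{The binary autoregression at all temperatures}\noindent
The function $g_{\alpha,\beta}$ of \eqref{dyson} belongs to $\CG(4\beta,\alpha)$. Theorem~\ref{main} lowers the exponent below $3/2$ locally in $\beta$. To obtain one exponent for all $\beta$, we verify the finite-size criterion directly at low temperature.

\begin{lem}\label{low}
There are $\alpha_1<3/2$ and $\beta_1$ such that $g_{\alpha,\beta}$ forgets at rate $t^{1-\alpha}$ whenever $\alpha_1\le\alpha\le3/2$ and $\beta\ge\beta_1$.
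\end{lem}
\begin{proof}
Fix $\ell\ge2$ with $\sum_{k>\ell}k^{-5/4}\le1/4$, and put $\alpha_1=3/2-1/(192\ell)$. Throughout, $\beta$ is large, and constants depend only on $\ell$. Let
$$h_t=\sum_{k\ge1}k^{-\alpha}\omega_{t+1-k}$$
be the field that determines the law of $\omega_{t+1}$. Then $|h_t|\le5$. If the last $\ell$ symbols are equal, then $h_t$ has their sign and $|h_t|\ge1$, so the run is broken at the next step with probability at most $e^{-2\beta}$.

We first show that the field is rarely small. Summation by parts gives
$$h_{t+1}-h_t=\sum_{k\ge1}\big(k^{-\alpha}-(k+1)^{-\alpha}\big)(\omega_{t+1}-\omega_{t+1-k}).$$
So a symbol with the sign of the field preserves that sign, and such a symbol has probability at least $1/2$. From any past, the next $\ell$ symbols are therefore equal with probability at least $2^{-\ell}$. Let $v_t$ be the probability that the last $\ell$ symbols at time $t$ are not all equal. Then
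$$v_{t+\ell}\le(1-2^{-\ell})v_t+\ell e^{-2\beta}.$$
If $v_0=0$, then $v_t\le\ell e^{-2\beta}$ for $t\le\ell$, and so $v_t\le2^\ell\ell e^{-2\beta}$ for all $t$. Consequently
\begin{equation}\label{fisher}
\EE\sech^2(\beta h_t)\le\mathrm{const}\cdot e^{-2\beta}\qquad(t\ge0).
\end{equation}

Put
$$t_0=\lceil(8\beta)^4\rceil,\quad T=t_0\lceil e^{22\ell\beta}\rceil,\quad m=\lceil e^\beta T\rceil,\quad N=T+m .$$
Then $N\le2m\le e^{24\ell\beta}$, and hence $N^{3-2\alpha}\le e^{\beta/4}$.

Suppose that $x$ and $y$ both begin with $t_0$ plus signs. After a common word of length $t-1$, the two values of $\beta h$ differ by at most
$$8\beta(t_0+t-1)^{1-\alpha}\le\min\{1,8\beta t^{1-\alpha}\}.$$
If $|u-u'|\le1$, the relative entropy of the law on $\{-1,1\}$ with mean $\tanh u$ with respect to that with mean $\tanh u'$ is at most $\frac12e^2(u-u')^2\sech^2u$, by Taylor's formula. The chain rule and \eqref{fisher} give, on $(0,N]$,
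$$H(P_x|P_y)\le\mathrm{const}\cdot\beta^2e^{-2\beta}N^{3-2\alpha}(1+\log N)\le e^{-3\beta/2}.$$
Thus $\|P_x-P_y\|_{(0,N]}\le e^{-3\beta/4}$.

Now start from two arbitrary pasts, and run the chains independently in blocks of length $t_0$. In each block, a chain produces only plus signs with conditional probability at least $2^{-\ell-1}e^{-10\ell\beta}$. So both do with probability at least $e^{-21\ell\beta}$. Such a block occurs by time $T$, except with probability at most $e^{-\beta}$. After the first one, use a maximal coupling up to time $N$.

The chains then agree on $(T,N]$ with probability at least $1-2e^{-3\beta/4}$. The expected number of disagreements is at most $T+2Ne^{-3\beta/4}$. Hence $\CC(m,D,1/2)$ holds for an integer $D\le6me^{-3\beta/4}$. Finally,
$$60\cdot4\beta\sqrt D\,m^{1-\alpha}\le600\beta e^{-3\beta/8}m^{3/2-\alpha}\le600\beta e^{-\beta/4}<1,$$
and Proposition~\ref{crit} applies.
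\end{proof}

\begin{thm}\label{alltemp}
There is an $\alpha_0<3/2$ such that, for all $\alpha>\alpha_0$ and all $\beta\ge0$, the function $g_{\alpha,\beta}$ has exactly one $g$-measure. This measure is Bernoulli, and $g_{\alpha,\beta}$ forgets at rate $t^{1-\alpha}$. For $\beta>0$ the rate is exact: under the past consisting only of plus signs, the mean of $\omega_t$ lies between two positive multiples of $t^{1-\alpha}$.
\end{thm}
\begin{proof}
For $\alpha\ge3/2$, the function $g_{\alpha,\beta}$ is a critical autoregression, and we apply Theorem~\ref{main} with $\tilde g=g$.

For $\alpha<3/2$, the map $(\alpha,\beta)\mapsto\log g_{\alpha,\beta}$ is continuous in the supremum norm. By Theorem~\ref{main} with $B=4\beta_1+4$, each point $(3/2,\beta)$ with $0\le\beta\le\beta_1$ has a neighbourhood on which the corresponding functions forget at rate $t^{1-\alpha}$. By compactness, these neighbourhoods cover $[\alpha_2,3/2]\times[0,\beta_1]$ for some $\alpha_2<3/2$. Lemma~\ref{low} covers $\beta\ge\beta_1$. So we may take $\alpha_0=\max\{\alpha_1,\alpha_2\}$.

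Uniqueness, the Bernoulli property and the upper bound for the mean now follow from the start of Section~4, since the unique $g$-measure is symmetric. For the lower bound, couple the chains from the two constant pasts monotonically. The fields that determine $\omega_t$ differ by at least $2\sum_{k\ge t}k^{-\alpha}$, and both lie in $[-5,5]$. The two means are opposite, so the larger is at least $\beta\sech^2(5\beta)\sum_{k\ge t}k^{-\alpha}$.
\end{proof}

\begin{remark}
The exponent $3/2$ is a true threshold for the linear rule, in which the mean of $\omega_t$ is a convex combination of past symbols with weights of order $k^{-\alpha}$. For that rule, whose $g$-function has zeros, Hammond and Sheffield \cite{hs} found a continuum of extremal stationary laws when $\alpha<3/2$. Theorem~\ref{alltemp} shows that \eqref{dyson} does not share this threshold at any temperature.
\end{remark}

\begin{thebibliography}{99}
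\bibitem{bcjo} N. Berger, D. Conache, A. Johansson and A. \"Oberg, Uniqueness and mixing properties of Doeblin measures, \emph{Probab. Theory Related Fields} 193 (2025), 1161--1181.
\bibitem{bhs} N. Berger, C. Hoffman and V. Sidoravicius, Non-uniqueness for specifications in $\ell^{2+\epsilon}$, \emph{Ergodic Theory Dynam. Systems} 38 (2018), 1342--1352.
\bibitem{bk} M. Bramson and S. Kalikow, Nonuniqueness in $g$-functions, \emph{Israel J. Math.} 84 (1993), 153--160.
\bibitem{ds} R. L. Dobrushin and S. B. Shlosman, Constructive criterion for the uniqueness of Gibbs field, in \emph{Statistical Physics and Dynamical Systems}, Birkh\"auser, 1985, 347--370.
\bibitem{dyson} F. J. Dyson, Existence of a phase-transition in a one-dimensional Ising ferromagnet, \emph{Comm. Math. Phys.} 12 (1969), 91--107.
\bibitem{fm} R. Fern\'andez and G. Maillard, Chains with complete connections: general theory, uniqueness, loss of memory and mixing properties, \emph{J. Stat. Phys.} 118 (2005), 555--588.
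\bibitem{fs} J. Fr\"ohlich and T. Spencer, The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy, \emph{Comm. Math. Phys.} 84 (1982), 87--101.
\bibitem{ggt} C. Gallesco, S. Gallo and D. Y. Takahashi, Dynamic uniqueness for stochastic chains with unbounded memory, \emph{Stochastic Process. Appl.} 128 (2018), 689--706.
\bibitem{hs} A. Hammond and S. Sheffield, Power law P\'olya's urn and fractional Brownian motion, \emph{Probab. Theory Related Fields} 157 (2013), 691--719.
\bibitem{hulse} P. Hulse, Uniqueness and ergodic properties of attractive $g$-measures, \emph{Ergodic Theory Dynam. Systems} 11 (1991), 65--77.
\bibitem{jo} A. Johansson and A. \"Oberg, Square summability of variations of $g$-functions and uniqueness of $g$-measures, \emph{Math. Res. Lett.} 10 (2003), 587--601.
\bibitem{jop} A. Johansson, A. \"Oberg and M. Pollicott, Countable state shifts and uniqueness of $g$-measures, \emph{Amer. J. Math.} 129 (2007), 1501--1511.
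\bibitem{jop2} A. Johansson, A. \"Oberg and M. Pollicott, Unique Bernoulli $g$-measures, \emph{J. Eur. Math. Soc.} 14 (2012), 1599--1615.
\bibitem{keane} M. Keane, Strongly mixing $g$-measures, \emph{Invent. Math.} 16 (1972), 309--324.
\bibitem{ms} K. Marton and P. C. Shields, The positive-divergence and blowing-up properties, \emph{Israel J. Math.} 86 (1994), 331--348.
\bibitem{ornstein} D. S. Ornstein, \emph{Ergodic Theory, Randomness, and Dynamical Systems}, Yale University Press, 1974.
\bibitem{ow} D. S. Ornstein and B. Weiss, Finitely determined implies very weak Bernoulli, \emph{Israel J. Math.} 17 (1974), 94--104.
\bibitem{ss} B. Simon and A. D. Sokal, Rigorous entropy-energy arguments, \emph{J. Stat. Phys.} 25 (1981), 679--694.
\bibitem{thouless} D. J. Thouless, Long-range order in one-dimensional Ising systems, \emph{Phys. Rev.} 187 (1969), 732--733.
\bibitem{walters} P. Walters, Ruelle's operator theorem and $g$-measures, \emph{Trans. Amer. Math. Soc.} 214 (1975), 375--387.
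\end{thebibliography}
\end{document}
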